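\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\title[Boundaries and exponential contraction]{On boundaries of NIP flows and exponential contraction of Keisler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
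\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Hoffmann and Rzepecki showed that in an amenable NIP theory every minimal flow of global types carries a canonical invariant Keisler measure. We study what takes the place of this measure in an arbitrary NIP theory.

The Keisler measures on a minimal flow contain exactly one boundary in the sense of Furstenberg. We prove that random products of automorphisms contract this boundary exponentially fast, uniformly over all instances of a given formula. The same holds for definable groups, and for every minimal tame action on a totally disconnected compact space. We also prove exponential synchronization on every tame boundary. Estimates of this kind were known for projective spaces, for the circle and for hyperbolic spaces. Here they are derived from the absence of the independence property, with no geometric structure and no moment condition.

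As an application we obtain a probabilistic Tits alternative. If a countable group acts tamely on a totally disconnected compact space, then either every subflow has an invariant measure, or two independent random walks generate a free group with probability exponentially close to one.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HR}, Hoffmann and Rzepecki proved that if $T$ is an amenable NIP theory, then every minimal subflow of
$$\big(S_{\bar n}(\FC),\Aut(\FC)\big)$$
supports an invariant Keisler measure $\mu_p$, built from the Haar measure of the Kim--Pillay group. Here $\FC$ is a monster model and $S_{\bar n}(\FC)$ is the space of global types extending the type of an enumerated model $\bar n$. The present paper concerns arbitrary NIP theories. The invariant measure is replaced by a canonical compact family of measures, and we show that a random product of automorphisms makes the members of this family indistinguishable at an exponential rate.

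\subsection{Overview}

The ergodic theory of NIP structures is well understood in the presence of an invariant measure. Chernikov and Simon \cite{CS} classified the ergodic measures of definably amenable NIP groups, and \cite{HR} does the same for countable amenable NIP theories. Type spaces of NIP theories are tame flows, and Hoffmann and Krupi\'nski \cite{HK} extended the classification to tame flows in general. The other problem studied in \cite{HR}, the Idempotent Measure Conjecture, has since been proved for NIP groups by Chernikov \cite{Che}, and refuted in its automorphism form by Hoffmann \cite{Hof}.

Many basic examples have no invariant measure, among them the dense circular order and the group $\mathrm{SL}_2$ over the real or $p$-adic numbers. The general results covering such examples are structural. By Glasner's theorem \cite{Gla18}, a metrizable minimal tame flow is, up to proximal extensions, an isometric extension of a strongly proximal flow. The Ellis groups of tame flows are compact Hausdorff groups, and their Haar measures induce measures on the flow \cite{CGK,BZ,HK}. These results do not say how fast, if at all, a typical long product of group elements brings such measures together.

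\subsection{Invariant measures versus boundaries}

A \emph{boundary} is a minimal strongly proximal flow \cite{Fur,Gla76}. For every flow $X$, the space $\Prob(X)$ of probability measures contains a boundary, and the one-point boundaries in $\Prob(X)$ are exactly the invariant measures. Boundaries are therefore the natural substitute for invariant measures, and random walks are the classical tool for studying them.

A central fact about random walks on the familiar boundaries is exponential contraction. For projective spaces it is due to Le~Page \cite{LP} and Guivarc'h and Raugi \cite{GR} under a moment condition, which was removed by P\'eneau \cite{Pen}. For homeomorphisms of the circle it was proved by Malicet \cite{Mal}, with exponential bounds on probabilities by Choi \cite{Cho}; Malicet and Militon \cite{MM} treat locally monotone maps of compact subsets of the line. Gou\"ezel \cite{Gou} obtained moment-free exponential bounds for hyperbolic spaces. Each of these proofs uses the linear, order or metric structure of the space. To our knowledge, no such estimate was available for general tame flows.

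\subsection{Results of this paper}

Random elements of a group are assumed to take countably many values. A probability measure on a countable group is \emph{generating} if its support generates the group as a semigroup.

\subsubsection*{Contraction of Keisler measures}
The main result is the following.

\begin{mainthm}\label{thm:A}
Let $T$ be NIP and let $X$ be a minimal subflow of $(S_{\bar n}(\FC),\Aut(\FC))$. Then $\Prob(X)$ contains exactly one boundary $\partial X$. Moreover, for every formula $\varphi(\bar x;\bar y)$ there is a finite nonempty set $S\subseteq\Aut(\FC)$ with the following property. If $g_1,\ldots,g_n$ are independent random automorphisms, each taking every value in $S$ with probability at least $\kappa$, then
$$\EE\,\Big|(g_n\cdots g_1\lambda)\big(\varphi(\bar x;\bar b)\big)-(g_n\cdots g_1\lambda')\big(\varphi(\bar x;\bar b)\big)\Big|\leqslant\Big(1-\frac\kappa2\Big)^n$$
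for all $\lambda,\lambda'\in\partial X$ and all $\bar b\in\FC^{\bar y}$.
\end{mainthm}

If $T$ is amenable, then $\partial X=\{\mu_p\}$ and the left-hand side vanishes. In general one may take $\lambda'=\tau\lambda$ for any automorphism $\tau$. Thus, in every NIP theory, the measures in $\partial X$ are invariant on a randomly conjugated instance of $\varphi$, up to an exponentially small error.

Theorem~\ref{thm:A} is a case of Theorem~\ref{thm:main}, which applies to every minimal tame action on a totally disconnected space, and so also to definable groups. For a countable group it gives a bound $C\rho^n$ with $\rho<1$ for \emph{every} generating random walk. It follows that convolution powers applied to a measure in $\partial X$ converge exponentially fast, uniformly in the parameters (Corollary~\ref{cor:limit}).

\subsubsection*{Tame boundaries}
For a flow which is itself a boundary, we need no assumption on the underlying compact space.

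\begin{mainthm}\label{thm:B}
Let $Y$ be a tame boundary of a countable group $G$, let $\mu$ be generating, and let $w_n$ have law $\mu^{*n}$. For all $f\in C(Y)$ and $\delta>0$ there are $C<\infty$ and $\rho<1$ such that
$$\PP\big(|f(hw_ny)-f(hw_ny')|>\delta\big)\leqslant C\rho^n$$
for all $n$, all $y,y'\in Y$ and all $h\in G$.
\end{mainthm}

The proof is short. It also gives exponential decay of distances for boundary actions on the circle and on limit sets in real projective space (Remark~\ref{rem:classical}). In these known cases it does not give the optimal exponent, and we consider only countably supported measures.

\subsubsection*{Random subgroups}
Contraction has an algebraic consequence. It is the analogue of results of Aoun \cite{Aou} for linear groups and of Gilabert Vio \cite{GV} and Choi \cite{Cho} for the circle.

\begin{mainthm}\label{thm:C}
Let a countable group $G$ act tamely on a totally disconnected compact space, and suppose that some subflow has no invariant probability measure. Let $\mu$ be generating and let $w_n,w_n'$ be independent with law $\mu^{*n}$. Then there are $C<\infty$ and $\rho<1$ such that, for all $n$,
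$$\PP\big(w_n\text{ and }w_n'\text{ freely generate a free group}\big)\geqslant1-C\rho^n.$$
\end{mainthm}

This applies inside every NIP group which is not definably amenable (Corollary~\ref{cor:groups}).

\subsubsection*{The method}
As in \cite{BMSS,Gou}, we single out the steps of the walk which are drawn from a finite ``Schottky'' distribution. The pivoting technique of \cite{Gou} then relies on a local-to-global property of the geometry, which we do not have. Instead we observe that if a set separates two trajectories at time $n$, then at each Schottky step one of two unlikely events occurs. The first is unlikely given the past, and the second is unlikely given the future. Counting the two kinds separately gives the exponential bound.

This argument applies to families of sets, whereas Theorem~\ref{thm:A} concerns the real-valued functions $\lambda\mapsto\lambda(B)$. Most of our work goes into writing these functions as averages of indicator functions to which the argument applies with uniform constants. For this we construct a principal bundle over $\partial X$ with compact structure group, and slice $B$ along the fibres of an element of its Ellis semigroup.

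\subsection{Structure}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:porous} proves the basic contraction estimate and Theorem~\ref{thm:B}. Section~\ref{sec:boundary} analyzes $\partial X$ and proves the dynamical form of Theorem~\ref{thm:A}. Section~\ref{sec:free} proves Theorem~\ref{thm:C}, and Section~\ref{sec:NIP} returns to NIP theories. The appendix contains a reduction to countable groups and metrizable spaces.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a discrete group. A \emph{flow} is a nonempty compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. We write $C(X)$ for the real-valued continuous functions, and $\Prob(X)$ for the flow of regular Borel probability measures with the weak$^*$ topology.

A flow $Y$ is a \emph{boundary} if the orbit closure of every $\eta\in\Prob(Y)$ contains all Dirac measures. In particular, every finite subset of $Y$ can be moved into every nonempty open set.

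\begin{fact}[{\cite[Chapter III]{Gla76}}]\label{fact:boundary}
For every flow $X$, some subflow of $\Prob(X)$ is a boundary. A minimal subflow of a product of two boundaries is a boundary.
\end{fact}

\begin{lemma}\label{lem:minimax}
A flow $Y$ is a boundary if and only if for every nonempty open $V\subseteq Y$ and every $\epsilon>0$ there is a random element $s$ of $G$, with finitely many values, such that $\PP(sy\notin V)\leqslant\epsilon$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $Y$ be a boundary. Take $f\in C(Y)$ with $0\leqslant f\leqslant 1_V$ and $\max f=1$. We need a convex combination of the functions $f\circ g$ which exceeds $1-\epsilon$ everywhere. If there is none, the Hahn--Banach theorem gives $\eta\in\Prob(Y)$ with $(g\eta)(f)\leqslant1-\epsilon$ for all $g$, which is impossible. Conversely, integrating the condition against any $\eta\in\Prob(Y)$ gives $g$ with $(g\eta)(V)\geqslant1-\epsilon$.
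\end{proof}

An infinite sequence of pairs of sets $(A_j^0,A_j^1)$ is \emph{independent} if $\bigcap_{j\leqslant n}A_j^{e_j}\neq\emptyset$ for all $n$ and all $e_j\in\{0,1\}$. A family $\CB$ of subsets of $X$ is \emph{dependent} if there is no independent sequence of pairs $(B,B^c)$ with $B\in\CB$, where $B^c=X\setminus B$. A flow $X$ is \emph{tame} if, for all $f\in C(X)$ and $a<b$, there is no independent sequence of pairs of the form $(g\{f<a\},g\{f>b\})$ with $g\in G$.

We use the following standard consequences of the theorems of Rosenthal \cite{Ros} and Bourgain, Fremlin and Talagrand \cite{BFT}; see \cite{KL,GM}.

\begin{fact}\label{fact:tame}
\begin{enumerate}
\item Subflows and factors of tame flows are tame. A totally disconnected flow is tame if and only if the orbit of each clopen set is dependent.
\item A metrizable flow $X$ is tame if and only if every sequence in $G$ has a subsequence converging pointwise on $X$.
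\item If $X$ is tame and $f\in C(X)$, then every sequence in the norm-closed convex hull of $\{f\circ g:g\in G\}$ has a pointwise convergent subsequence.
\end{enumerate}
\end{fact}

\begin{definition}
Let $S\subseteq G$ be finite and nonempty, and let $\kappa>0$. An \emph{$(S,\kappa)$-sequence} is a finite or infinite sequence of independent random elements $g_1,g_2,\ldots$ of $G$ such that $\PP(g_i=s)\geqslant\kappa$ for all $i$ and all $s\in S$. We put $w_n:=g_n\cdots g_1$ and $w_0:=1$.

A countably supported probability measure $\mu$ on $G$ \emph{reaches} $S$ if $S$ lies in the semigroup generated by the support of $\mu$.
\end{definition}

The next lemma turns an exponential bound on the expectation of a nonnegative function, valid for $(S,\kappa)$-sequences, into an exponential bound for every walk reaching $S$.

\begin{lemma}\label{lem:lazy}
If $\mu$ reaches $S$, then there are $k\geqslant1$ and $\kappa>0$ such that for every $n\geqslant k$ there is an $(S,\kappa)$-sequence of length $\lfloor2n/k\rfloor$ whose product $w$ satisfies
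$$\mu^{*n}(g)\leqslant(2n+1)\,\PP(w=g)\qquad\text{for all }g\in G.$$
\end{lemma}

\begin{proof}
Let $\zeta:=(\delta_1+\mu)/2$. Choose $k$ such that $\zeta^{*j}(s)>0$ for all $s\in S$ and $j\geqslant k$, and let $\kappa$ be the least of these numbers for $k\leqslant j<2k$. Writing $2n$ as a sum of $\lfloor2n/k\rfloor$ integers from $[k,2k)$, we obtain an $(S,\kappa)$-sequence whose product has law $\zeta^{*2n}$. Finally, $\zeta^{*2n}\geqslant\binom{2n}{n}4^{-n}\mu^{*n}\geqslant\mu^{*n}/(2n+1)$.
\end{proof}

\section{Porous families and contraction}\label{sec:porous}

Throughout this section, $Y$ is a boundary of $G$.

\subsection{Cuts and Schottky triples}

\begin{definition}
A \emph{cut} is a pair $c=(c^0,c^1)$ of arbitrary subsets of $Y$, called its sides. It \emph{splits} a set $W\subseteq Y$ if $W$ meets both sides. A family $\CC$ of cuts is \emph{porous} if there are finitely many nonempty open subsets of $Y$ such that no member of $\CC$ splits all of them.
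\end{definition}

\begin{remark}\label{rem:porous}
Porosity is preserved by finite unions of families and by shrinking the sides of cuts.

A family of cuts with open sides which contains no independent sequence is porous. Otherwise we could choose cuts $c_1,c_2,\ldots$ so that $c_{n+1}$ splits each of the $2^n$ nonempty open sets $\bigcap_{j\leqslant n}c_j^{e_j}$.
\end{remark}

On a boundary, porosity improves itself.

\begin{lemma}\label{lem:improve}
Let $\CC$ be a $G$-invariant porous family and let $\epsilon>0$. There is a random nonempty open set $U\subseteq Y$, with finitely many values, such that $\PP(c\text{ splits }U)\leqslant\epsilon$ for all $c\in\CC$.
\end{lemma}

\begin{proof}
Let $O_1,\ldots,O_r$ witness porosity. Suppose that $U$ works with the bound $\alpha$; initially $U=Y$ and $\alpha=1$. For each $i$, choose $h_i\in G$ such that $h_iU$ meets $O_i$ for every value of $U$. Put $U':=O_J\cap h_JU$, where $J$ is uniform on $\{1,\ldots,r\}$ and independent of $U$. For $c\in\CC$ we have
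$$\PP(c\text{ splits }U')\leqslant\frac1r\sum_{i\,:\,c\text{ splits }O_i}\PP(h_i^{-1}c\text{ splits }U)\leqslant\Big(1-\frac1r\Big)\alpha.$$
Now iterate.
\end{proof}

\begin{definition}
An \emph{$\epsilon$-Schottky triple} for $\CC$ is a random triple $(s,V,U)$ with finitely many values, where $s\in G$ and $V\subseteq U$ are nonempty open subsets of $Y$, such that
$$\PP(sy\notin V)\leqslant\epsilon\ \text{ for all }y\in Y,\qquad\PP(c\text{ splits }U)\leqslant\epsilon\ \text{ for all }c\in\CC.$$
\end{definition}

Such triples exist for every invariant porous family. Indeed, take $U$ from Lemma~\ref{lem:improve}, shrink its values if desired, choose any nonempty open $V\subseteq U$, and choose $s$ conditionally on $(V,U)$ by Lemma~\ref{lem:minimax}.

\subsection{The past and the future}\label{subsec:marks}

Suppose that $S$ contains all values of $s$, and let $g_1,\ldots,g_n$ be an $(S,\kappa)$-sequence. The law of $g_i$ dominates $\kappa$ times the law of $s$. Hence, after enlarging the probability space, we may assume that the sequence is produced as follows, independently for each $i$. With probability $\kappa$ the index $i$ is \emph{marked}, and we draw $(g_i,V_i,U_i)$ with the law of $(s,V,U)$. Otherwise we draw $g_i$ from the remaining part of its law. If $I$ is the set of marked indices, then
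\begin{equation}\label{eq:marks}
\EE\,2^{-|I|}=(1-\kappa/2)^n.
\end{equation}
Conditionally on $I$, the data at different indices are still independent.

We also use the following bound. Let $A_1,\ldots,A_q$ be events adapted to a filtration, each of conditional probability at most $\epsilon$ given the preceding $\sigma$-algebra. Any $j$ of them occur together with probability at most $\epsilon^j$, so for $0<\theta\leqslant1$,
\begin{equation}\label{eq:count}
\PP(\text{at least }\theta q\text{ of the events occur})\leqslant2^q\epsilon^{\theta q}.
\end{equation}

\begin{proposition}\label{prop:basic}
Let $\CC$ be an invariant porous family. There is a finite $S\subseteq G$ such that for every $(S,\kappa)$-sequence, every $c\in\CC$ and all $y,y'\in Y$,
$$\PP\big(c\text{ splits }\{w_ny,w_ny'\}\big)\leqslant(1-\kappa/2)^n.$$
If $Y$ is a metric space, then there is also $r>0$ such that for all such sequences and cuts, and every nonempty $W\subseteq Y$,
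$$\PP\big(c\text{ splits }w_nW,\text{ and }\diam w_iW<r\text{ for all }0\leqslant i<n\big)\leqslant(1-\kappa/2)^n.$$
\end{proposition}

\begin{proof}
Take a $\frac1{128}$-Schottky triple $(s,V,U)$ and let $S$ be the set of values of $s$. Call $W\subseteq Y$ \emph{small} if $\PP(sW\not\subseteq U)\leqslant\frac1{64}$. Sets with at most two points are small. Every point $y$ has a small neighbourhood, namely the intersection of those values of $s^{-1}U$ which contain $y$. Hence, in the metric case, all sets of diameter less than a Lebesgue number $r$ are small. For both assertions it suffices to bound the probability of the event
$$\mathcal E:=\{c\text{ splits }w_nW,\text{ and }w_iW\text{ is small for all }0\leqslant i<n\}.$$

Condition on $I$ and put $q:=|I|$. For $i\in I$, consider the events
\begin{align*}
A_i&:=\{w_{i-1}W\text{ is small and }g_iw_{i-1}W\not\subseteq U_i\},\\
A_i'&:=\{(g_n\cdots g_{i+1})^{-1}c\text{ splits }U_i\}.
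\end{align*}
The event $A_i$ is determined by the data at indices $\leqslant i$, and has probability at most $\frac1{64}$ given the data at indices $<i$. The event $A_i'$ is determined by the data at indices $\geqslant i$. Since $\CC$ is invariant, it has probability at most $\frac1{64}$ given the data at indices $>i$.

Suppose that $\mathcal E$ occurs and $A_i$ does not. Then $w_iW\subseteq U_i$. The cut $(g_n\cdots g_{i+1})^{-1}c$ splits $w_iW$, so $A_i'$ occurs. Thus, on $\mathcal E$, at least half of the $A_i$ or at least half of the $A_i'$ occur. Apply \eqref{eq:count} to the $A_i$ in increasing order and to the $A_i'$ in decreasing order. For $q\geqslant1$ this gives
$$\PP(\mathcal E\mid I)\leqslant2\cdot2^q\cdot64^{-q/2}\leqslant2^{-q},$$
and the bound $2^{-q}$ is trivial for $q=0$. We conclude by \eqref{eq:marks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose finitely many intervals $[a,b]$ with $a<b$ such that, whenever two values of $f$ differ by more than $\delta$, one of the intervals lies strictly between them. The translates of the cuts $(\{f<a\},\{f>b\})$ form an invariant porous family, by Remark~\ref{rem:porous}. Apply Proposition~\ref{prop:basic} to the finitely many translates by $h^{-1}$, and then use Lemma~\ref{lem:lazy}.
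\end{proof}

\subsection{Crofton metrics}

In this subsection, $G$ is countable and $Y$ is metrizable.

\begin{definition}
A compatible metric $d$ on $Y$ is a \emph{Crofton metric} if there are a countable dense invariant set $Y_0\subseteq Y$ and a random cut $\mathbf c$, with values in an invariant porous family, such that
$$d(y,y')\leqslant\PP\big(\mathbf c\text{ splits }\{y,y'\}\big)\qquad\text{for all }y,y'\in Y_0.$$
The cut $\mathbf c$ may take uncountably many values. We only require the events $\{y\in\mathbf c^0\}$ and $\{y\in\mathbf c^1\}$ to be measurable for $y\in Y_0$.
\end{definition}

\begin{theorem}\label{thm:crofton}
Let $d$ be a Crofton metric on $Y$. There is a finite $S\subseteq G$ such that for every infinite $(S,\kappa)$-sequence, with $\rho:=1-\kappa/2$, the following hold.
\begin{enumerate}
\item $\EE\,d(w_ny,w_ny')\leqslant\rho^n$ for all $n$ and all $y,y'\in Y$.
\item For every $y\in Y$ and $\rho_1>\rho$, almost surely $y$ has a neighbourhood $W$ such that $\diam w_nW\leqslant\rho_1^n$ for all large $n$.
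\end{enumerate}
\end{theorem}

\begin{proof}
Take $S$ and $r$ from Proposition~\ref{prop:basic}. For $y,y'\in Y_0$, point (1) follows by Fubini's theorem, and it extends to $Y$ by continuity.

For (2), let $W$ be an open ball around $y$, and let $\tau$ be the least $i\geqslant0$ with $\diam w_iW\geqslant r$, or $\infty$ if there is none. For each $g\in G$, the diameter of $gW$ is at most the probability that $\mathbf c$ splits $g(W\cap Y_0)$. The second part of Proposition~\ref{prop:basic} and Fubini's theorem therefore give
$$\EE\big[1_{\{\tau\geqslant n\}}\diam w_nW\big]\leqslant\rho^n.$$
It follows that $\sum_n\rho_1^{-n}\diam w_nW<\infty$ almost surely on $\{\tau=\infty\}$. It also follows that $\PP(\tau=n)\leqslant\rho^n/r$. For fixed $n$, the probability $\PP(\tau=n)$ tends to $0$ with the radius of $W$. By dominated convergence, so does $\PP(\tau<\infty)$.
\end{proof}

\begin{remark}\label{rem:classical}
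The classical boundaries have Crofton metrics.
\begin{enumerate}
\item Let $Y$ be the circle. The pairs of open arcs determined by two points form an invariant family of cuts, and three disjoint arcs witness its porosity. A uniformly random pair of opposite half-circles splits two points with probability proportional to their distance.
\item Let $G\leqslant\mathrm{GL}_d(\RR)$ be strongly irreducible and proximal, so that its limit set $Y$ in projective space is a boundary. The cuts $(\{q>0\},\{q<0\})$, for quadratic forms $q$, contain no independent sequence, because the space of forms has finite dimension. If $q$ is a product of two independent standard Gaussian linear forms, then two lines at angle $\alpha\leqslant\pi/2$ are split with probability $2\frac\alpha\pi(1-\frac\alpha\pi)\geqslant\frac\alpha\pi$.
\end{enumerate}
By Lemma~\ref{lem:lazy}, in both cases every generating walk contracts the usual distance exponentially fast in expectation; compare \cite{Mal,Cho,Pen}.
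\end{remark}

\section{The boundary of a minimal tame flow}\label{sec:boundary}

Until Theorem~\ref{thm:main}, we assume that \textbf{$G$ is countable and $X$ is a metrizable, totally disconnected, minimal tame flow}. We fix a compatible metric $d_X$ on $X$.

\subsection{Uniqueness}

We use the fact that limits of ergodic averages on a tame flow are of the first Baire class. For iterates of a single map, this was exploited by Romanov \cite{Rom}.

\begin{lemma}\label{lem:unique}
For every boundary $Y'$ there is at most one continuous equivariant map $Y'\to\Prob(X)$. Consequently, $\Prob(X)$ contains exactly one boundary.
\end{lemma}

\begin{proof}
Fix a probability measure $\mu$ with support $G$, and put $Qf:=\sum_g\mu(g)f\circ g$. Let $f\in C(X)$. By Fact~\ref{fact:tame}(3), a subsequence of $\frac1n\sum_{j<n}Q^jf$ converges pointwise to a bounded function $h$. Then $Qh=h$. Being of the first Baire class, $h$ has a point of continuity $x_0$.

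Let $O$ be an open neighbourhood of $x_0$. Finitely many translates of $O$ cover $X$, so the $\mu$-walk started at any $x\in X$ enters $O$ almost surely. By optional stopping, $\inf_Oh\leqslant h(x)\leqslant\sup_Oh$. Hence $h$ is constant, and this constant equals $\nu(f)$ for every $\nu\in\Prob(X)$ with $\mu*\nu=\nu$. Thus $X$ has only one $\mu$-stationary measure.

Let $\theta_1,\theta_2\colon Y'\to\Prob(X)$ be continuous and equivariant, and let $\eta_0$ be a $\mu$-stationary measure on $Y'$. The maps $\eta\mapsto\int\theta_i\,d\eta$ from $\Prob(Y')$ to $\Prob(X)$ are continuous, affine and equivariant. Their values at $\eta_0$ are stationary, hence equal. So they agree on the orbit closure of $\eta_0$, which contains all Dirac measures. Therefore $\theta_1=\theta_2$.

For the last assertion, use Fact~\ref{fact:boundary}: given two boundaries in $\Prob(X)$, apply the above to the two projections of a minimal subflow of their product.
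\end{proof}

We denote this boundary by $Y=\partial X$, and we fix $\lambda_0\in Y$.

\subsection{Frames}

We now construct a principal bundle over $Y$. It is a concrete version of the isometric extension in Glasner's structure theorem \cite{Gla18}, but we do not use that theorem.

Consider the Borel maps $X\to X$ modulo $\lambda_0$-null sets, with the metric
$$D(z,z'):=\int d_X\big(z(x),z'(x)\big)\,d\lambda_0(x)$$
of convergence in measure. The group $G$ acts on this space by composition on the left, and acts by homeomorphisms. Let $Z$ be the closure of the orbit of $\id_X$. We call its elements \emph{frames}. Put
$$\pi(z):=z_*\lambda_0\quad(z\in Z),\qquad K:=\pi^{-1}(\lambda_0).$$
For $k\in K$ the composition $zk:=z\circ k$ is well defined, since $k$ preserves $\lambda_0$.

\begin{lemma}\label{lem:frames}
The space $Z$ is a minimal tame flow, and $\pi\colon Z\to Y$ is an open factor map. The set $K$ is a compact group under composition. It acts on $Z$ on the right, freely, continuously and by isometries. This action commutes with $G$, and its orbits are the fibres of $\pi$.
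\end{lemma}

\begin{proof}
If a sequence $g_n$ in $G$ converges pointwise on $X$ to a map $p$, then $g_nz\to p\circ z$ for every frame $z$. By Fact~\ref{fact:tame}(2), it follows that $Z$ is compact and tame, and that every frame is represented by such a limit $p$. The map $\pi$ is continuous and equivariant, so its image is $Y$.

Let $k\in K$, and let $z\in Z$ be represented by $p=\lim g_n$. Then $zk=\lim g_nk\in Z$. The map $z\mapsto zk$ preserves $D$ and commutes with $G$. For every $g\in G$ we have
$$D(zk,z'k')\leqslant2D(z,g)+D(gk,gk')+D(z,z'),$$
so $zk$ is jointly continuous in $z$ and $k$. In particular, $K$ is a compact topological monoid. An isometry of a compact metric space into itself is onto, so $Kk=K$ for every $k\in K$. Hence $K$ is a compact topological group.

Let $z\in Z$ and $\lambda:=\pi(z)$. By minimality of $Y$ and Fact~\ref{fact:tame}(2), there is a pointwise limit $p$ of a sequence in $G$ with $p_*\lambda=\lambda_0$. Then $p\circ z\in K$. Put $z_0:=z\,(p\circ z)^{-1}$, so that $p\circ z_0=\id$ holds $\lambda_0$-almost everywhere. Since $(z_0)_*\lambda_0=\lambda$, it follows that $z_0\circ p=\id$ holds $\lambda$-almost everywhere. Consequently, $k\mapsto z_0k$ and $z'\mapsto p\circ z'$ are mutually inverse bijections between $K$ and $\pi^{-1}(\lambda)$. Thus the action is free and its orbits are the fibres. So $\pi$ is the quotient map of a group action, and hence is open.

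Finally, the orbit closure of $z$ contains $k:=p\circ z\in K$. It therefore contains $\overline{Gk}=Zk=Z$, and $Z$ is minimal.
\end{proof}

Let $m$ be the normalized Haar measure on $K$. The next lemma lets us regard frames as functions on $K$. It shows in particular that every measure in $\partial X$ is an image of $m$.

\begin{lemma}\label{lem:haar}
There is a Borel map $\xi\colon K\to X$ with $\xi_*m=\lambda_0$ such that the maps $\hat z:=z\circ\xi$ satisfy, for all $z\in Z$ and $k\in K$,
$$\widehat{zk}(t)=\hat z(kt)\qquad\text{for }m\text{-almost every }t.$$
\end{lemma}

\begin{proof}
First we show that every $K$-invariant $u\in L^\infty(\lambda_0)$ is constant. We may assume that $u$ is a probability density. The map $z\mapsto z_*(u\lambda_0)$ is continuous, equivariant and constant on $K$-orbits. So it induces a continuous equivariant map $Y\to\Prob(X)$, which is the inclusion by Lemma~\ref{lem:unique}. Evaluating at $z=\id$ gives $u=1$.

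Choose Borel maps $\gamma_j\colon K\to G$ with $D(\gamma_j(k),k)<2^{-j}$. Let $a(k,x):=\lim_j\gamma_j(k)x$ where the limit exists, and $a(k,x):=x$ elsewhere. Then $a$ is Borel, and $a(k,\cdot)$ represents $k$ for every $k\in K$.

For $f\in C(X)$, the function $x\mapsto\int f(a(t,x))\,dm(t)$ is a $K$-invariant element of $L^\infty(\lambda_0)$, so it equals $\lambda_0(f)$ almost everywhere. By separability of $C(X)$ and Fubini's theorem, we can choose $x\in X$ such that $\xi:=a(\cdot,x)$ satisfies $\xi_*m=\lambda_0$ and
$$\xi(kt)=a(k,\xi(t))\qquad\text{for almost every }(k,t).$$
Thus, for almost every $k$, the maps $\hat k$ and $t\mapsto\xi(kt)$ agree almost everywhere. Both depend continuously on $k$ with respect to convergence in measure, so this holds for every $k$. Composing with $z$ finishes the proof.
\end{proof}

\subsection{Regular frames}

We transfer clopen subsets of $X$ to open subsets of $Z$. For a clopen $B\subseteq X$ and $z\in Z$, let $F(z,B)\subseteq K$ be the support of the restriction of $m$ to $\hat z^{-1}(B)$. Then $F(zk,B)=k^{-1}F(z,B)$ and $F(gz,gB)=F(z,B)$. Define
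$$B^+:=\overline{\{z\in Z:1\in F(z,B)\}},\qquad B^\circ:=Z\setminus(B^c)^+.$$
The set $B^\circ$ is open, and $(gB)^\circ=gB^\circ$. Almost every $t$ with $\hat z(t)\in B^c$ belongs to $F(z,B^c)$, and then $zt\in(B^c)^+$. Hence, for every $z\in Z$,
\begin{equation}\label{eq:interior}
zt\in B^\circ\ \Longrightarrow\ \hat z(t)\in B\qquad\text{for almost every }t.
\end{equation}
Taking $t$ near $1$, we obtain
\begin{equation}\label{eq:intersection}
B_1^\circ\cap\dots\cap B_n^\circ\neq\emptyset\ \Longrightarrow\ B_1\cap\dots\cap B_n\neq\emptyset.
\end{equation}

\begin{definition}
A frame $z$ is \emph{regular} if for every clopen $B\subseteq X$ we have $zt\in B^\circ\cup(B^c)^\circ$ for almost every $t\in K$.
\end{definition}

The set of regular frames is invariant under both $G$ and $K$. The following proof adapts the argument that a topological boundary of positive Haar measure produces independence; see \cite{Sim,FGJO}.

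\begin{lemma}\label{lem:regular}
The regular frames form a residual subset of $Z$.
\end{lemma}

\begin{proof}
There are countably many clopen sets, so we may fix one of them, $B$. Put
$$N(z):=\{t\in K:zt\in B^+\cap(B^c)^+\}.$$
If $z_n\to z$, then $\limsup N(z_n)\subseteq N(z)$, and so $m(N(z_n)\setminus N(z))\to0$. Thus $z\mapsto m(N(z))$ is upper semicontinuous, and its points of continuity form a residual set. Let $z_0$ be such a point, and suppose towards a contradiction that $m(N(z_0))>0$. By continuity and the above, $m(N(z_0)\setminus N(z))\to0$ as $z\to z_0$.

Let $E_1,\ldots,E_r\subseteq N(z_0)$ be Borel sets of positive measure. We claim that for some $g\in G$, the set $\xi^{-1}(g^{-1}B)$ divides each $E_l$ into two parts of positive measure. Choose an open $W\ni z_0$ such that $m(E_l\cap N(z))>0$ for all $z\in W$ and all $l$. For $E\in\{E_1,\ldots,E_r\}$ and $A\in\{B,B^c\}$, the set
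$$O:=\{z\in Z:m(E\cap\hat z^{-1}(A))>0\}$$
is open, because $A$ is clopen. Since the image of $G$ is dense in $Z$, the claim will follow once we show that each of these $2r$ sets is dense in $W$.

Let $W'\subseteq W$ be open and let $z\in W'$. Choose $t_0\in N(z)$ in the support of $m|_E$. The open set $W't_0$ meets $A^+$, so there is $z'\in W'$ with $1\in F(z't_0,A)$, that is, $t_0\in F(z',A)$. Choose an open $V\ni t_0$ with $z'VV^{-1}\subseteq W'$. The sets $E':=V\cap E$ and $F':=V\cap(\widehat{z'})^{-1}(A)$ have positive measure, and
$$\int_Km(E'\cap k^{-1}F')\,dm(k)=m(E')\,m(F')>0.$$
Take $k$ for which the integrand is positive. Then $k\in VV^{-1}$, and $z'k\in W'\cap O$ by Lemma~\ref{lem:haar}. This proves the claim.

Starting with $N(z_0)$ and applying the claim repeatedly, we obtain an independent sequence of pairs $(g_j^{-1}B,g_j^{-1}B^c)$. This contradicts tameness.
\end{proof}

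\subsection{Leaves}

Let $E(Z)$ be the Ellis semigroup of $Z$, that is, the closure of $G$ in $Z^Z$. Its elements commute with the action of $K$. Every finite subset of $Y$ can be moved arbitrarily close to $\lambda_0$, so by compactness there is $p\in E(Z)$ with $p(Z)\subseteq K$.

\begin{definition}
A \emph{leaf} is a set $L=p^{-1}(k)\subseteq Z$, where $p\in E(Z)$, $p(Z)\subseteq K$ and $k\in K$.
\end{definition}

The leaf $L$ meets each fibre $zK$ in exactly one point, namely $z\,p(z)^{-1}k$. We denote the point of $L$ over $\lambda\in Y$ by $L(\lambda)$. It need not depend continuously on $\lambda$. If $L$ is a leaf, then so are $gL$ and $Lt$ for $g\in G$ and $t\in K$.

\begin{lemma}\label{lem:flat}
Let $(L_j)$ be a sequence of leaves and let $N$ be a neighbourhood of $1$ in $K$. There are a nonempty open $W\subseteq Z$ and an infinite set $J$ of indices such that $zN$ meets $L_j$ for all $z\in W$ and $j\in J$.
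\end{lemma}

\begin{proof}
Write $L_j=p_j^{-1}(k_j)$. Choose $\delta>0$ such that $a^{-1}b\in N$ whenever $a,b\in K$ and $D(a,b)\leqslant3\delta$.

We first find a nonempty open $W_0$ with $\diam p_j(W_0)\leqslant\delta$ for infinitely many $j$. Suppose that there is none, and let $(O_i)$ be a countable base of nonempty open subsets of $Z$. Choose $g_j\in G$ approximating $p_j$ so well that $\diam g_jO_i>\delta$ whenever $i\leqslant j$ and $\diam p_j(O_i)>\delta$. Then every nonempty open $O$ satisfies $\diam g_jO>\delta$ for all large $j$. As $Z$ is tame, we may pass to a subsequence along which $g_j$ converges pointwise. By the Baire category theorem, there are $j_0$ and a nonempty open $O$ such that $D(g_jz,g_{j_0}z)\leqslant\delta/3$ for all $z\in O$ and $j\geqslant j_0$. Shrinking $O$ so that $\diam g_{j_0}O\leqslant\delta/3$, we obtain a contradiction.

Fix $z_*\in W_0$. Pass to a subsequence along which $\diam p_j(W_0)\leqslant\delta$, $p_j(z_*)\to a$ and $k_j\to b$ for some $a,b\in K$. Put $W:=W_0a^{-1}b$. For all large $j$ and all $z=z'a^{-1}b\in W$ we have
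$$D(p_j(z),k_j)\leqslant D(p_j(z'),a)+D(b,k_j)\leqslant3\delta.$$
Hence the point $z\,p_j(z)^{-1}k_j$ of $L_j$ lies in $zN$.
\end{proof}

To a leaf $L$ and a clopen $B\subseteq X$ we associate the following cut of $Y$:
$$c(L,B):=\Big(\pi(L\cap B^\circ),\ \pi\big(L\cap(B^c)^\circ\big)\Big).$$
Note that $g\,c(L,B)=c(gL,gB)$. The next proposition is the key step. It holds uniformly over all leaves.

\begin{proposition}\label{prop:leaves}
Let $\CB$ be an invariant dependent family of clopen subsets of $X$. Then the family of all cuts $c(L,B)$, where $L$ is a leaf and $B\in\CB$, is porous.
\end{proposition}

\begin{proof}
Suppose not. As $Y$ has a countable base, there are leaves $L_j$ and sets $B_j\in\CB$ such that every nonempty open subset of $Y$ is split by $c(L_j,B_j)$ for all large $j$. We show the following.
\begin{itemize}
\item[$(\ast)$] If some leaf meets each of the open sets $O_1,\ldots,O_r\subseteq Z$, then there is $B\in\CB$ such that some leaf meets each of the $2r$ sets $O_l\cap B^\circ$ and $O_l\cap(B^c)^\circ$.
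\end{itemize}
Starting with $O_1=Z$ and applying $(\ast)$ repeatedly, we obtain an independent sequence in $\CB$ by \eqref{eq:intersection}. This is the desired contradiction.

To prove $(\ast)$, take points $z_l\in O_l$ lying on a common leaf $p^{-1}(k)$. Choose open sets $O_l'\ni z_l$ and a neighbourhood $N$ of $1$ in $K$ with $O_l'N\subseteq O_l$ for all $l$. Let $W$ and $J$ be given by Lemma~\ref{lem:flat}. By minimality of $Z$, there is $h\in G$ with $hk\in W$. The element $hp$ of $E(Z)$ sends every $z_l$ into $W$, and hence so does some $g\in G$. The sets
$$V_l:=\pi(gO_l'\cap W)$$
are then nonempty, and they are open because $\pi$ is open.

Let $j\in J$ and $\lambda\in V_l$, say $\lambda=\pi(z)$ with $z\in gO_l'\cap W$. Then
$$L_j(\lambda)\in zN\subseteq gO_l'N\subseteq gO_l.$$
Now take $j\in J$ so large that $c(L_j,B_j)$ splits every $V_l$. Then $L_j$ meets $gO_l\cap B_j^\circ$ and $gO_l\cap(B_j^c)^\circ$ for every $l$. The set $B:=g^{-1}B_j$ and the leaf $g^{-1}L_j$ are as required.
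\end{proof}

\subsection{Exponential contraction}

\begin{proposition}\label{prop:metrizable}
Let $\CB$ be an invariant dependent family of clopen subsets of $X$.
\begin{enumerate}
\item There is a finite $S\subseteq G$ such that every $(S,\kappa)$-sequence satisfies
$$\EE\,\big|(w_n\lambda)(B)-(w_n\lambda')(B)\big|\leqslant(1-\kappa/2)^n$$
for all $n$, all $\lambda,\lambda'\in\partial X$ and all $B\in\CB$.
\item If $\CB$ is nonempty and generates the algebra of clopen sets, then $\partial X$ has a Crofton metric.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a leaf $L$ and a regular frame $z_1$, and put $Y_0:=G\pi(z_1)$. This is a countable dense invariant subset of $Y$, and all frames over its points are regular.

Let $\lambda,\lambda'\in Y_0$, $z:=L(\lambda)$ and $z':=L(\lambda')$. For a Haar-random $t\in K$, the points $\hat z(t)$ and $\widehat{z'}(t)$ have laws $\lambda$ and $\lambda'$. Moreover, $zt$ and $z't$ are the points of the leaf $Lt$ over $\lambda$ and $\lambda'$. By regularity and \eqref{eq:interior}, the following holds for almost every $t$: if exactly one of $\hat z(t)$ and $\widehat{z'}(t)$ belongs to $B$, then $c(Lt,B)$ splits $\{\lambda,\lambda'\}$. Consequently, if $A$ is a Boolean combination of $B_1,\ldots,B_q\in\CB$, then
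\begin{equation}\label{eq:slicing}
|\lambda(A)-\lambda'(A)|\leqslant\sum_{l=1}^q m\big(\{t\in K:c(Lt,B_l)\text{ splits }\{\lambda,\lambda'\}\}\big).
\end{equation}
The sets on the right are open in $K$, hence measurable.

(1) Let $S$ be given by Proposition~\ref{prop:basic} for the porous family of Proposition~\ref{prop:leaves}. For $\lambda,\lambda'\in Y_0$, apply \eqref{eq:slicing} to $w_n\lambda$ and $w_n\lambda'$ with $A=B$. We get
$$\EE\,\big|(w_n\lambda)(B)-(w_n\lambda')(B)\big|\leqslant\int_K\PP\big(c(Lt,B)\text{ splits }\{w_n\lambda,w_n\lambda'\}\big)\,dm(t)\leqslant\Big(1-\frac\kappa2\Big)^n.$$
The left-hand side is continuous in $(\lambda,\lambda')$, so the bound holds on all of $Y\times Y$.

(2) Enumerate the clopen sets as $(A_i)_{i\geqslant1}$, and write $A_i$ as a Boolean combination of $q_i\geqslant1$ members of $\CB$. Then
$$d(\lambda,\lambda'):=\sum_{i\geqslant1}\frac{|\lambda(A_i)-\lambda'(A_i)|}{2^iq_i}$$
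is a compatible metric on $Y$. Choose $i$ with probability $2^{-i}$, then $B$ uniformly among the corresponding $q_i$ sets, and independently a Haar-random $t$. By \eqref{eq:slicing}, the random cut $c(Lt,B)$ shows that $d$ is a Crofton metric.
\end{proof}

We now drop the countability and metrizability assumptions.

\begin{theorem}\label{thm:main}
Let $G$ be any group and let $X$ be a totally disconnected minimal tame $G$-flow. Then $\Prob(X)$ contains exactly one boundary $\partial X$. For every invariant dependent family $\CB$ of clopen subsets of $X$ there is a finite nonempty $S\subseteq G$ such that every $(S,\kappa)$-sequence satisfies
$$\sup_{B\in\CB}\ \sup_{\lambda,\lambda'\in\partial X}\EE\,\big|(w_n\lambda)(B)-(w_n\lambda')(B)\big|\leqslant(1-\kappa/2)^n.$$
If instead $w_n$ has law $\mu^{*n}$, where $\mu$ reaches $S$, then the left-hand side is at most $C\rho^n$ for some $C<\infty$ and $\rho<1$ independent of $n$.
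\end{theorem}

\begin{proof}
A boundary exists by Fact~\ref{fact:boundary}. Two distinct boundaries in $\Prob(X)$ are disjoint and compact, so they remain disjoint after restricting measures to a suitable finite family of clopen sets. By Lemma~\ref{lem:LS}, they give two distinct boundaries over a metrizable minimal tame flow of a countable subgroup. This contradicts Lemma~\ref{lem:unique}.

Suppose that for every finite nonempty $S$ the inequality fails for some $\kappa$, some $(S,\kappa)$-sequence and some $B_S\in\CB$. Let $G_S$ be the countable set of values of this sequence, and let $\CA_S:=\{B_S\}$. Take $\Gamma$ and $\CA$ from Lemma~\ref{lem:LS}. Proposition~\ref{prop:metrizable}(1) applies to the $\Gamma$-flow $X_\CA$ and the family $\CB\cap\CA$. It gives a finite $S\subseteq\Gamma$, and the counterexample chosen for this $S$ contradicts its conclusion.

The last assertion follows from Lemma~\ref{lem:lazy}.
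\end{proof}

\begin{cor}\label{cor:limit}
In the setting of Theorem~\ref{thm:main}, let $\mu$ reach $S$ and let $g_1,g_2,\ldots$ be independent with law $\mu$. For each $B\in\CB$ there is a random variable $\lambda_\infty(B)$ such that, for every $\lambda\in\partial X$, almost surely $(g_1\cdots g_n\lambda)(B)\to\lambda_\infty(B)$. Moreover, there are $C<\infty$ and $\rho<1$, independent of $n$, $B$ and $\lambda$, such that
$$\EE\,\big|(g_1\cdots g_n\lambda)(B)-\lambda_\infty(B)\big|\leqslant C\rho^n,\qquad\big|(\mu^{*n}*\lambda)(B)-\EE\,\lambda_\infty(B)\big|\leqslant C\rho^n.$$
\end{cor}

\begin{proof}
The product $g_1\cdots g_n$ has law $\mu^{*n}$ and is independent of $g_{n+1}\lambda\in\partial X$. By Theorem~\ref{thm:main}, the differences between consecutive terms of $(g_1\cdots g_n\lambda)(B)$ are exponentially small in $L^1$. So the sequence converges almost surely, and at an exponential rate in $L^1$. The same theorem shows that the limit does not depend on $\lambda$. The second inequality follows from the first.
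\end{proof}

\section{Random subgroups}\label{sec:free}

We now run the argument of Proposition~\ref{prop:basic} on several products at once, in order to build ping-pong sets.

\begin{proposition}\label{prop:free}
Let $G$ be countable, and let $Y$ be a tame boundary which has at least two points and admits a Crofton metric. There is a finite $S\subseteq G$ with the following property. If $a$ and $b$ are the products of two independent $(S,\kappa)$-sequences of length $2n$ or $2n+1$, then
$$\PP(a\text{ and }b\text{ do not freely generate a free group})\leqslant16(n+3)(1-\kappa/2)^n.$$
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:crofton}(2), some nonempty open $W\subseteq Y$ has translates of arbitrarily small diameter. The translates of any nonempty open set form a cover of $Y$, which has a Lebesgue number. Hence every nonempty open set contains a translate of $W$. Choose a nonempty open $W'$ with $\overline{W'}\subseteq W$, and let
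$$\CC:=\{(hW',Y\setminus hW):h\in G\}\cup\{(\{y\},\{y\}):y\in Y\}.$$
The first part is porous by tameness and Remark~\ref{rem:porous}, using a continuous function equal to $0$ on $W'$ and to $1$ outside $W$. The second part is porous because $Y$ has two disjoint nonempty open sets. So there is a $4^{-50}$-Schottky triple for $\CC$ of the form $(s,hW',hW)$, with $h$ random. Let $S$ consist of the values of $s$ and their inverses.

Write $a=a_2a_1$ and $b=b_2b_1$, where each factor is a product of $n$ or $n+1$ consecutive steps. We call the eight symbols $a_i^{\pm1},b_i^{\pm1}$ \emph{halves}. A pair $(u,v)$ of halves is \emph{consecutive} if $v$ occurs immediately to the left of $u$ when some reduced word in $a,b$ is written in halves. There are $16$ such pairs: four inside letters, and twelve between letters. The two members of a consecutive pair involve disjoint sets of steps.

Since $S=S^{-1}$, each half $u=u_\ell\cdots u_1$ is the product of an $(S,\kappa)$-sequence. Equip it with marks and sets $V_i\subseteq U_i$ as in Subsection~\ref{subsec:marks}, sampling these independently for the eight halves, conditionally on all the steps. Consecutive halves, together with their marks and sets, are then independent. For a marked index $i$ of $u$, put
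\begin{gather*}
V^-(u,i):=(u_i\cdots u_1)^{-1}V_i,\qquad U^-(u,i):=(u_i\cdots u_1)^{-1}U_i,\\
U^+(u,i):=u\,U^-(u,i)=u_\ell\cdots u_{i+1}U_i.
\end{gather*}
Fix $y\in Y$. We look for a marked index $i_u$ in each half $u$ such that, for every half $u$ and every consecutive pair $(u,v)$:
\begin{enumerate}[(a)]
\item $y\in V^-(u,i_u)$;
\item $y\notin U^+(u,i_u)$;
\item $uy\in V^-(v,i_v)$;
\item the cut $\big(V^-(v,i_v),\,Y\setminus U^-(v,i_v)\big)$, which belongs to $\CC$, does not split $U^+(u,i_u)$.
\end{enumerate}
These are $8+8+16+16=48$ conditions.

At a marked index of $u$, condition (a) fails with probability at most $4^{-50}$ given the earlier data of $u$. Condition (b) fails with at most this probability given the later data of $u$. Condition (c) behaves like (a), for the half $v$, after conditioning on $u$. Condition (d) behaves like (b) after conditioning on $v$ and fixing $i_v$.

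In each case, \eqref{eq:count} and \eqref{eq:marks} show that the condition fails for at least $\frac1{50}$ of the marked indices with probability at most $(1-\kappa/2)^n$. This event includes the case when there are no marked indices. In (d) there are at most $n+1$ values of $i_v$. Hence, outside an event of probability at most $(32+16(n+1))(1-\kappa/2)^n$, every half has a marked index and all these proportions are smaller than $\frac1{50}$. If we then choose the $i_u$ uniformly and independently, each of the $48$ conditions fails with probability less than $\frac1{50}$. So some choice satisfies all of them.

Fix such a choice, and let $(u,v)$ be consecutive. By (a) and (c), the point $uy$ lies in $U^+(u,i_u)\cap V^-(v,i_v)$. By (d), it follows that $U^+(u,i_u)\subseteq U^-(v,i_v)$, that is,
$$v\,U^+(u,i_u)\subseteq U^+(v,i_v).$$
By induction, every nonempty reduced word in $a,b$ sends $y$ into $U^+(v,i_v)$, where $v$ is its leftmost half. By (b), the word does not fix $y$, so it is nontrivial in $G$.
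\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take a minimal subflow with no invariant measure. By compactness, it has finitely many clopen subsets whose translates generate an algebra with no invariant finitely additive probability measure. Let $\CB$ be the family of these translates, and let $X$ be the Stone space of the algebra. Then $X$ is a metrizable minimal tame flow, and $\CB$ is dependent, being a finite union of dependent families.

The boundary $\partial X$ has at least two points, since $X$ has no invariant measure. It is tame by Lemma~\ref{lem:frames}, and it has a Crofton metric by Proposition~\ref{prop:metrizable}(2). Now apply Proposition~\ref{prop:free}, and use Lemma~\ref{lem:lazy} for each of the two walks. The polynomial factors are absorbed by increasing $\rho$.
\end{proof}

\section{NIP theories}\label{sec:NIP}

Let $T$ be NIP and let $M\models T$. Type spaces over $M$ are totally disconnected, and the regular Borel probability measures on them are the Keisler measures.

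\subsection{Automorphism groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a formula $\varphi(\bar x;\bar y)$, let $\CB_\varphi$ be the family of the sets $[\varphi(\bar x;\bar b)]\cap X$ with $\bar b\in\FC^{\bar y}$. It is $\Aut(\FC)$-invariant, and it is dependent by NIP. Every clopen subset of $X$ belongs to some $\CB_\varphi$, so $X$ is tame. Apply Theorem~\ref{thm:main} to $\CB_\varphi$.
\end{proof}

The same proof works for any subgroup of $\Aut(M)$ and any of its minimal subflows in $S_{\bar x}(M)$.

\begin{remark}
If $T$ is amenable, then $X$ supports the invariant measure $\mu_p$ of \cite[Section 5]{HR}, and uniqueness gives $\partial X=\{\mu_p\}$. At the other extreme, $X$ may itself be a boundary, as happens for the nonrealized global $1$-types of the dense circular order. Then $\partial X$ consists of the Dirac measures. In this case the theorem says that the images of any two types in $X$ agree on any given instance of $\varphi$, outside an event of exponentially small probability.
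\end{remark}

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:A}, and assume that the language and $\bar n$ are countable. There is a countable $\Gamma\leqslant\Aut(\FC)$ such that for every generating measure $\mu$ on $\Gamma$ there is a $\mu$-stationary Keisler measure $\nu$ on $X$ with the following property. For every formula $\varphi(\bar x;\bar y)$ there are $C<\infty$ and $\rho<1$ such that, for all $n$,
$$\sup_{\lambda\in\partial X}\ \sup_{\bar b\in\FC^{\bar y}}\big|(\mu^{*n}*\lambda)(\varphi(\bar x;\bar b))-\nu(\varphi(\bar x;\bar b))\big|\leqslant C\rho^n.$$
\end{cor}

\begin{proof}
Let $\Gamma$ be generated by the finite sets which Theorem~\ref{thm:A} assigns to the countably many formulas. By Corollary~\ref{cor:limit}, $\mu^{*n}*\lambda$ converges at the stated rate to a measure $\nu$ which does not depend on $\lambda$. Passing to the limit in $\mu*(\mu^{*n}*\lambda)$ gives $\mu*\nu=\nu$.
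\end{proof}

\subsection{Definable groups}

Let $H$ be a group definable in $M$, and let $G\leqslant H(M)$ act on $S_H(M)$ by left translations. For each formula $\varphi$, the sets $[\varphi(h\cdot x;\bar b)]$, with $h\in H(M)$ and $\bar b$ from $M$, form an invariant dependent family. So the flow is tame, and Theorem~\ref{thm:main} and Corollary~\ref{cor:limit} apply to each of its minimal subflows, uniformly in $h$ and $\bar b$.

\begin{cor}\label{cor:groups}
Suppose that $H$ is not definably amenable. Then there is a finitely generated $\Gamma_0\leqslant H(M)$ such that the following holds for every countable group $\Gamma$ with $\Gamma_0\leqslant\Gamma\leqslant H(M)$ and every generating measure $\mu$ on $\Gamma$. Two independent elements with law $\mu^{*n}$ freely generate a free group with probability at least $1-C\rho^n$, where $C<\infty$ and $\rho<1$ do not depend on $n$.
\end{cor}

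\begin{proof}
There is no $H(M)$-invariant measure on $S_H(M)$. By compactness of $\Prob(S_H(M))$, some finitely generated $\Gamma_0$ already has no invariant measure there. Apply Theorem~\ref{thm:C} to $\Gamma$.
\end{proof}

\begin{remark}
The restriction to measures in $\partial X$ cannot be removed. Let $H=\mathrm{SO}_2$ in the real field, let $G$ be generated by an irrational rotation, and let $X\subseteq S_H(\RR)$ be a minimal subflow. Then $\partial X=\{\nu\}$, where $\nu$ gives each arc its normalized length. If $\mu$ is the step distribution of the simple random walk and $p\in X$, then $\mu^{*n}*\delta_p$ gives mass at least $1/(n+1)$ to arbitrarily short arcs. So $\mu^{*n}*\delta_p$ does not approach $\nu$ at an exponential rate uniformly over arcs.
\end{remark}

In this example the slow convergence comes from the compact group $K$, which is the circle. This suggests the following question.

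\begin{question}
In the setting of Proposition~\ref{prop:metrizable}, suppose that $K$ is finite, and let $\mu$ be generating with $\mu(1)>0$. Does $(\mu^{*n}*\delta_x)(B)$ converge exponentially fast, uniformly in $x\in X$ and $B\in\CB$?
\end{question}

\appendix

\section{Reduction to the countable case}

For a Boolean algebra $\CA$ of clopen subsets of $X$, let $X_\CA$ denote its Stone space. It is a quotient of $X$, and it is metrizable when $\CA$ is countable.

\begin{lemma}\label{lem:LS}
Let $X$ be a totally disconnected minimal tame $G$-flow, and let $Y_1,\ldots,Y_r\subseteq\Prob(X)$ be boundaries. Suppose that to each finite $S\subseteq G$ we assign a countable set $G_S\subseteq G$ and a countable family $\CA_S$ of clopen subsets of $X$. Then there are a countable $\Gamma\leqslant G$ and a countable $\Gamma$-invariant algebra $\CA$ of clopen sets such that:
\begin{enumerate}
\item $G_S\subseteq\Gamma$ and $\CA_S\subseteq\CA$ for every finite $S\subseteq\Gamma$;
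\item $X_\CA$ is a minimal tame $\Gamma$-flow;
\item the image of each $Y_i$ in $\Prob(X_\CA)$ is a boundary of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build increasing sequences of countable groups $\Gamma_n$ and countable $\Gamma_n$-invariant algebras $\CA_n$, starting with the trivial ones. At stage $n+1$ we add:
\begin{itemize}
\item $G_S$ and $\CA_S$, for every finite $S\subseteq\Gamma_n$;
\item for every nonempty $A\in\CA_n$, finitely many $g\in G$ such that the sets $gA$ cover $X$;
\item the values of a random element given by Lemma~\ref{lem:minimax}, for every rational $\epsilon>0$ and every nonempty open $V\subseteq Y_i$ defined by finitely many strict rational inequalities on the measures of sets in $\CA_n$.
\end{itemize}
Let $\Gamma$ and $\CA$ be the unions. Point (1) is clear. The second item gives minimality, and tameness follows from Fact~\ref{fact:tame}(1). The sets $V$ in the third item are the preimages of the members of a base for the image of $Y_i$. So (3) follows from Lemma~\ref{lem:minimax}.
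\end{proof}

\end{document}
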